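\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\hL}{\mathbb L}
\newcommand{\vep}{\varepsilon}

\title[Convergence rates without hyperbolicity]{Sharp convergence rates for the Lax--Oleinik semigroup without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lax--Oleinik semigroup, Aubry set, isoperimetric inequality, \L ojasiewicz exponent}

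\begin{document}

\begin{abstract}
We prove that the Lax--Oleinik semigroup of a Tonelli Hamiltonian converges at the rate $O(1/t)$ whenever, near the Aubry set, the Lagrangian is modelled on an incompressible drift and an analytic first integral of that drift. The Aubry set may be singular, degenerate and of any dimension. The result applies to all real-analytic mechanical systems, to all invariant Lagrangian graphs carrying an invariant volume, and to degenerate periodic orbits of analytic systems on orientable surfaces. For an arbitrary Tonelli Hamiltonian, we show that the rate is no faster than $1/t$ at almost every cohomology class outside the minimum set of Mather's $\alpha$-function. We also determine the exact exponent for analytic mechanical systems, and show that weak mixing on an invariant graph gives $o(1/t)$. The main tool is an isoperimetric inequality that is uniform over the sublevel sets of an analytic function.
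\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $M$ be a closed connected Riemannian manifold of dimension $n$. Let $H:T^*M\to\R$ be a \emph{Tonelli Hamiltonian}: it is $C^2$, superlinear in the fibers, and $\partial^2_{pp}H$ is positive definite. Write $L$ for its Lagrangian, $c_H$ for its critical value, $\cA\subset M$ for its projected Aubry set, and $h_t(x,y)$ for the least action of a curve from $x$ to $y$ of duration $t$. The \emph{Lax--Oleinik semigroup}
\[
T_t^-u(y):=\min_{x\in M}\{u(x)+h_t(x,y)\},\qquad u\in C(M),
\]
gives the viscosity solution of $U_t+H(x,d_xU)=0$ with initial datum $u$.

By Fathi's theorem \cite{Fa98} (see also \cite{NR}), $T_t^-u+c_Ht$ has a uniform limit $u_\infty$, and $h_t+c_Ht$ tends to the Peierls barrier $h$. We measure the speed of convergence by
\[
E(t):=\|h_t+c_Ht-h\|_{C(M\times M)}.
\]
This controls all initial data at once, since $\|T_t^-u+c_Ht-u_\infty\|_{C(M)}\le E(t)$.

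The general bounds known so far rest on hyperbolicity. Iturriaga and S\'anchez-Morgado \cite{ISM} obtained exponential convergence for Aubry sets made of hyperbolic equilibria. Chen and Zhu \cite{CZ} proved $E(t)=O(1/t)$ for finite unions of hyperbolic equilibria and hyperbolic periodic orbits, with a matching lower bound as soon as a periodic orbit is present. By Du, Su and Thieullen \cite{DST}, this hypothesis is generic in the $C^2$ topology. It nevertheless excludes KAM tori, degenerate equilibria and degenerate periodic orbits. Some model systems with a degenerate equilibrium or a quasi-periodic torus were treated by Wang and Yan \cite{WY11,WY12}.

\begin{question}
Does the $1/t$ law depend on hyperbolicity? If not, which properties of the system produce it, and when is it sharp?
\end{question}

Our upper bound uses conservation of volume in place of hyperbolicity. By a \emph{volume} we mean a Borel measure whose density with respect to the Riemannian measure lies between two positive constants. We write $a\asymp b$ if $C^{-1}b\le a\le Cb$.

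\begin{defn}\label{def}
We call $H$ \emph{conservative near its Aubry set} if there are an open set $U\subset M$, a function $f\in C^1(U)$, a locally Lipschitz vector field $Y$ on $U$, and a continuous function $W:U\to[0,\infty)$ with compact zero set $Z\supset\cA$, such that:
\begin{enumerate}
\item[(A1)] on each compact subset of $TU$,
\[
L(x,v)-d_xf(v)+c_H\asymp|v-Y(x)|^2+W(x);
\]
\item[(A2)] the local flow $\phi_t$ of $Y$ preserves $W$ and a volume $m$;
\item[(A3)] every point of $Z$ has a $C^1$ chart in which $W$ is real-analytic.
\end{enumerate}
\end{defn}

\begin{theorem}\label{thm_main}
If $H$ is conservative near its Aubry set, then there are $C,t_*>0$ such that, for every $u\in C(M)$,
\[
\|T_t^-u+c_Ht-u_\infty\|_{C(M)}\le E(t)\le\frac Ct,\qquad t\ge t_*.
\]
\end{theorem}

No ergodic or arithmetic condition is imposed on $Y$, and $W$ may have arbitrary analytic singularities. The next theorem lists the main cases.

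\begin{theorem}\label{thm_cases}
In each of the following situations $H$ is conservative near its Aubry set, and so $E(t)=O(1/t)$.
\begin{enumerate}
\item[\rm(i)] The manifold $M$ and the function $V:=H(\cdot,0)$ are real-analytic, and the vector field $\partial_pH(\cdot,0)$ preserves $V$ and a volume.
\item[\rm(ii)] The equation $H(x,d_xf)=c_H$ has a $C^{1,1}$ solution on $M$, and $\partial_pH(x,d_xf)$ preserves a volume.
\item[\rm(iii)] The set $\cA$ is a finite disjoint union of closed $C^3$ submanifolds, the flow on each preserves a volume, and some $f\in C^3(M)$ satisfies $H(x,d_xf)\le c_H-\kappa\,d(x,\cA)^2$ with $\kappa>0$.
\item[\rm(iv)] $M$ is an orientable analytic surface, $H$ is real-analytic, and the Aubry set consists of finitely many nonconstant periodic orbits, hyperbolic or not.
\end{enumerate}
\end{theorem}

Case (i) contains every Hamiltonian $\frac12|p|^2+V(x)$ with $V$ analytic. Case (ii) contains every smooth exact invariant graph on which the flow is smoothly conjugate to a linear flow, whatever its frequency. By the subsolution constructed in \cite[Theorem 1.4]{CZ}, case (iii) contains the upper bound of Chen and Zhu for $C^3$ Hamiltonians.

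The lower bound needs no dynamical hypothesis once the cohomology class is allowed to vary. For $P\in H^1(M,\R)$ choose a smooth closed form $\eta_P$ representing $P$. Let $\alpha(P)$ be the critical value of $H(x,p+\eta_P)$, and let $T^-_{P,t}$ be its semigroup.

\begin{theorem}\label{thm_ae}
Let $H$ be any Tonelli Hamiltonian. For Lebesgue-almost every $P$ with $\alpha(P)>\min\alpha$, there are $u\in C(M)$ and $c>0$ such that
\[
\|T^-_{P,t}u+\alpha(P)t-u_\infty\|_{C(M)}\ge\frac ct\qquad\text{for all large }t.
\]
\end{theorem}

In two cases we can say when the convergence is faster. The first is that of mechanical systems. If $W\ge0$ is analytic and its zero set $Z$ is finite and nonempty, then
\begin{equation}\label{loj}
\varrho(\vep):=\max\{d(x,Z):W(x)\le\vep\}\asymp\vep^{1/\lambda}\qquad(\vep\to0)
\end{equation}
for a rational number $\lambda\ge2$, the \emph{\L ojasiewicz exponent} of $W$; see \cite{BM}.

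\begin{theorem}\label{thm_mech}
Suppose that $\partial_pH(x,0)=0$ for all $x$, and that $M$ and $W:=c_H-H(\cdot,0)$ are real-analytic.
\begin{enumerate}
\item[\rm(i)] If $\cA$ is infinite, then $E(t)\asymp t^{-1}$ as $t\to\infty$.
\item[\rm(ii)] If $\cA$ is finite and $\lambda>2$, then $E(t)\asymp t^{-(\lambda+2)/(\lambda-2)}$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

Here $\cA=W^{-1}(0)$. In the remaining case, $\lambda=2$, the equilibria are hyperbolic and \cite{ISM} gives exponential convergence.

The second case is that of invariant graphs, where the spectrum of the flow matters. An \emph{eigenfunction} is a function $\varphi\in L^2(m;\mathbb C)$ with $\varphi\circ\phi_t=e^{i\omega t}\varphi$ for some $\omega\in\R$ and all $t$.

\begin{theorem}\label{thm_mix}
In case {\rm(ii)} of Theorem \ref{thm_cases}, let $\phi_t$ be the flow of $\partial_pH(x,d_xf)$ and $m$ its invariant volume. If every eigenfunction in the Sobolev space $W^{1,2}(M)$ is constant, in particular if the flow is weakly mixing, then $E(t)=o(1/t)$. If some nonconstant eigenfunction is Lipschitz, then $E(t)\asymp1/t$.
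\end{theorem}

The main step towards Theorem \ref{thm_main} is to join any two points of a component of $\{W<\vep\}$ in time $t$, with velocity within $C/t$ of $Y$ and with $C$ independent of $\vep$. We follow the volume of the reachable set. This idea comes from the work of Cardaliaguet, Nolen and Souganidis on the G-equation \cite{CNS,CS}. In our setting the domains collapse onto a singular set and may develop thin necks, so their isoperimetric constants degenerate. Theorem \ref{thm_iso} shows that the integral of the reciprocal of the isoperimetric profile stays bounded all the same. For $Y=0$, the connection statement reduces to the classical bound on geodesic diameters in subanalytic families \cite{Te}.

The passage from connecting curves to rates adapts the curve surgery of \cite{ISM,CZ}. Theorem \ref{thm_mix} is a first-order counterpart of the relaxation criterion of Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ}, and its proof borrows their spectral argument. The use of second differences of $\alpha$ in Theorem \ref{thm_ae} is in the spirit of Evans and Gomes \cite{EG}.

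We do not determine the rate for $C^\infty$-generic Hamiltonians, and Theorem \ref{thm_mix} leaves a gap between Sobolev and Lipschitz eigenfunctions. Some hypothesis is needed for any upper bound: by Remark \ref{rem_slow}, convergence can be arbitrarily slow if either (A2) or (A3) is dropped.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec_pre} states the results we quote. Section \ref{sec_iso} proves the isoperimetric inequality, and Section \ref{sec_curves} turns it into connecting curves. Theorems \ref{thm_main} and \ref{thm_cases} are proved in Section \ref{sec_rates}, and Theorems \ref{thm_ae}--\ref{thm_mix} in Section \ref{sec_opt}.

\section{Preliminaries}\label{sec_pre}

The letters $c,C$ denote positive constants that may change from line to line. Curves are Lipschitz.

\subsection{Weak KAM theory}
We use the following facts from \cite{FaB,FS}. The functions $h_t+c_Ht$ are uniformly bounded and uniformly Lipschitz in $(x,y,t)$ for $t\ge1$. Closed curves have nonnegative $(L+c_H)$-action, and $\cA=\{x:h(x,x)=0\}$. A closed curve of zero $(L+c_H)$-action lies in $\cA$. Conversely, a periodic orbit in the Aubry set has zero $(L+c_H)$-action and energy $c_H$. Since $T_t^-$ is nonexpansive and $T_t^-u_\infty+c_Ht=u_\infty$, the error $\|T_t^-u+c_Ht-u_\infty\|$ is nonincreasing in $t$.

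Let $f\in C^1(M)$ satisfy $H(x,d_xf)\le c_H$. Then equality holds on $\cA$, and $\partial_pH(x,d_xf)$ generates the flow on $\cA$. There is such a function, denoted by $u_0$, for which the inequality is strict off $\cA$.

For a continuous $1$-form $\vartheta$ and $X:=\partial_pH(x,\vartheta)$, Taylor's formula gives, on compact sets,
\begin{equation}\label{fenchel}
L(x,v)+H(x,\vartheta)-\vartheta(v)\asymp|v-X(x)|^2.
\end{equation}
By convexity, the left side is at least $c\big(\sqrt{1+|v-X|^2}-1\big)$ for all $v$, locally uniformly in $x$. If $\vartheta$ is defined on all of $M$, Jensen's inequality then shows that a curve $\gamma$ of duration $t\ge1$ satisfies
\begin{equation}\label{jensen}
\int_0^t|\dot\gamma-X(\gamma)|\ge\delta\quad\Longrightarrow\quad\int_0^t\big(L(\gamma,\dot\gamma)+H(\gamma,\vartheta)-\vartheta(\dot\gamma)\big)\ge c\,\frac{\min\{\delta,1\}^2}t.
\end{equation}

\subsection{Two geometric tools}
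The first is Hironaka's resolution of singularities \cite{Hi}, in the form stated in \cite[Chapter 2]{Wa}.

\begin{theorem}\label{hironaka}
Let $W\not\equiv0$ be a real-analytic germ at $0\in\R^n$ with $W(0)=0$. There are a neighborhood $O$ of $0$, an analytic $n$-manifold $\widetilde O$, and a proper analytic map $\pi:\widetilde O\to O$ which is an isomorphism over $O\setminus W^{-1}(0)$, with the following property. Each zero of $W\circ\pi$ is the origin of coordinates $z$ in which $W\circ\pi=\pm z^\mu$ and $\det D\pi=b(z)z^\beta$, where $\mu,\beta$ are multi-indices and $b$ does not vanish.
\end{theorem}

For distinct points $s,s'$ of a convex body $K$, let $p,q$ be the endpoints of the chord through them, in the order $p,s,s',q$. The cross-ratio distance is
\[
\chi_K(s,s'):=\frac{|s-s'|\,|p-q|}{|p-s|\,|s'-q|}.
\]

\begin{theorem}[Lov\'asz--Vempala \cite{LV}]\label{LV}
Let $\nu$ be a probability measure with log-concave density on $K$. For every measurable partition $K=S_1\cup S_2\cup S_3$,
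\[
\nu(S_3)\ge\Big(\inf_{S_1\times S_2}\chi_K\Big)\,\nu(S_1)\,\nu(S_2).
\]
\end{theorem}

\section{A Uniform Isoperimetric Inequality for Sublevel Sets}\label{sec_iso}

\noindent\textbf{Notation.} For a connected open set $\Omega$, let $d_\Omega$ be the distance defined by lengths of paths in $\Omega$. For a Borel set $A\subset\Omega$ and a finite measure $m$ on $\Omega$, put
\[
A^\eta:=\{x\in\Omega:d_\Omega(x,A)<\eta\},\qquad m^+_\Omega(A):=\liminf_{\eta\to0}\frac{m(A^\eta\setminus A)}\eta.
\]
In the setting of Definition \ref{def}, we keep $W$ unchanged near $Z$ and redefine it elsewhere, so that it is continuous on $M$ and positive off $Z$. For small $\vep$, the set $\{W<\vep\}$ then lies in a fixed compact subset of $U$, and its components are invariant under $\phi_t$.

\begin{theorem}\label{thm_iso}
Assume {\rm(A3)}, and let $m$ be a volume. There are $\vep_*,N_*,\tau>0$ such that, for $0<\vep\le\vep_*$, the following hold.
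\begin{enumerate}
\item[\rm(i)] The set $\{W<\vep\}$ has at most $N_*$ components, and each of them meets $Z$.
\item[\rm(ii)] For each component $\Omega$ there is a continuous function $\psi\ge0$ on $[0,m(\Omega)]$, with finitely many zeros, such that
\[
m^+_\Omega(A)\ge\psi(m(A))\quad\text{for all Borel }A\subset\Omega,\qquad\int_0^{m(\Omega)}\frac{dv}{\psi(v)}<\tau.
\]
\end{enumerate}
\end{theorem}

\subsection{The monomial model}
Fix multi-indices $\mu\ne0$ and $\beta$. For $\vep>0$, set
\[
D:=\{z\in(0,1)^n:z^\mu<\vep\},\qquad\nu:=z^\beta dz.
\]

\begin{lemma}\label{lem_box}
Let $B=\prod_i(a_i,b_i)\subset(0,1)^n$ be a box with sides at most $\delta$, and suppose that $G:=B\cap D$ is nonempty. Then $G$ is connected, and
\[
\nu^+_G(A)\ge\frac1{2n\delta}\min\{\nu(A),\nu(G\setminus A)\}\qquad\text{for all Borel }A\subset G.
\]
\end{lemma}

\begin{proof}
In the coordinates $s_i=-\log z_i$, the set $G$ is convex and $\nu$ has a log-linear density. Each $z_i$ is monotone along a segment in these coordinates. Hence $G$ is connected and $d_G(z,z')\le\sum_i|z_i-z_i'|$.

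Let $K\subset G$ be a convex body in the $s$-coordinates. Take $s,s'\in K$ and an index with $s_i<s_i'$. The endpoint $p$ of the chord satisfies $p_i\ge-\log b_i$, so
\[
\chi_K(s,s')\ge\frac{|s-s'|}{|p-s|}=\frac{s_i'-s_i}{s_i-p_i}\ge\frac{s_i'-s_i}{\log(b_i/z_i)}.
\]
Since $z_i\log(b_i/z_i)\le b_i-z_i\le\delta$, we get $z_i-z_i'\le z_i(s_i'-s_i)\le\delta\,\chi_K(s,s')$. As $\chi_K$ is symmetric, it follows that $d_G\le n\delta\,\chi_K$ on $K$.

Apply Theorem \ref{LV} to the traces on $K$ of $A$, $G\setminus A^\eta$ and $A^\eta\setminus A$, and let $K$ exhaust $G$. This gives
\[
\nu(A^\eta\setminus A)\ge\frac\eta{n\delta}\,\frac{\nu(A)}{\nu(G)}\big(\nu(G\setminus A)-\nu(A^\eta\setminus A)\big).
\]
Solving for $\nu(A^\eta\setminus A)$ and letting $\eta\to0$ proves the lemma.
\end{proof}

Lemma \ref{lem_box} gives a linear profile, whose reciprocal is not integrable. We improve it by a power, away from a bounded number of exceptional volumes.

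\begin{lemma}\label{lem_model}
For each $\vep>0$ there is a continuous increasing function $\psi_D$ on $[0,\infty)$ with $\psi_D(0)=0$ such that
\[
\nu_D^+(A)\ge\psi_D\big(\min\{\nu(A),\nu(D\setminus A)\}\big)\quad\text{for all Borel }A\subset D,\qquad\int_0^\infty\frac{dv}{\psi_D(v)}\le C.
\]
The constant $C$ depends only on $n,\mu,\beta$.
\end{lemma}

\begin{proof}
\textbf{Step 1: volumes of small pieces.} For $J\subset\{1,\dots,n\}$, denote by $z_J,\mu_J,\beta_J$ the corresponding subvectors. If $\mu_J=0$, put $F_J:=1$. Otherwise put
\[
D_J(\vep):=\{z_J\in(0,1)^J:z_J^{\mu_J}<\vep\},\qquad F_J=F_J(\vep):=\int_{D_J(\vep)}z_J^{\beta_J}dz_J.
\]
Let $b:=|\beta|+n$. For $0<r\le1$ we have $rD_J(\vep)\subset D_J(r\vep)$, and so
\begin{equation}\label{doubling}
F_J(r\vep)\ge r^bF_J(\vep)\qquad\text{for all }\vep>0.
\end{equation}

Let $N\ge2$ be an integer and $\delta=1/N$. For each grid cube $\prod_i(k_i\delta,(k_i+1)\delta)$ that meets $D$, define
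\[
G_k:=D\cap\prod_i\big((k_i-1)_+\delta,\,(k_i+1)\delta\big),\qquad J(k):=\{i:k_i\le1\}.
\]
There are at most $N^n$ sets $G_k$. They cover $D$ up to a null set, with multiplicity at most $2^n$. We claim that, for some $\kappa=\kappa(n,\mu,\beta)\ge1$,
\begin{equation}\label{pieces}
N^{-\kappa}F_{J(k)}\le\nu(G_k)\le N^\kappa F_{J(k)}.
\end{equation}

Write $J=J(k)$, and note that $z_i>\delta$ on $G_k$ for $i\notin J$. Suppose first that $\mu_J\ne0$. On $G_k$ we have $z_J\in D_J(\vep\delta^{-|\mu|})$, so \eqref{doubling} gives $\nu(G_k)\le\delta^{-b|\mu|}F_J$. On the other hand, $G_k$ contains all points of its box with $z_J\in\delta D_J(\vep)$, so $\nu(G_k)\ge\delta^bF_J$.

Suppose next that $\mu_J=0$. Then $z^\mu$ does not depend on $z_J$ and is nondecreasing in the other variables. Since the grid cube meets $D$, the set $G_k$ contains the cube of side $\delta$ with lowest corner $((k_i-1)_+\delta)_i$. Thus $c\delta^b\le\nu(G_k)\le1$. This proves \eqref{pieces}.

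\smallskip
\textbf{Step 2: the profile.} For $v>0$ put
\[
R(v):=\min_J\max\{v/F_J,\;F_J/v\}.
\]
Let $A'$ be whichever of $A$ and $D\setminus A$ has smaller measure, and assume $v:=\nu(A')>0$.

Suppose that $R(v)\ge2N^{\kappa+n}$ for some $N\ge2$. By \eqref{pieces}, each $G_k$ has measure either at least $2v$ or at most $vN^{-n}/2$. The pieces of the second kind have total measure at most $v/2$. In each piece of the first kind, $A'$ occupies at most half of the measure. Summing Lemma \ref{lem_box} over the pieces of the first kind yields
\[
2^n\,\nu_D^+(A)\ge\frac N{4n}\cdot\frac v2.
\]
We use this with the largest admissible $N$. If there is no admissible $N$, we use Lemma \ref{lem_box} with $B=(0,1)^n$. In both cases, with $\theta:=1/(\kappa+n)$,
\[
\nu_D^+(A)\ge\psi_D(v):=c\,vR(v)^\theta.
\]
The function $\psi_D$ is increasing and tends to $0$ at $0$, because $\theta<1$. Finally,
\[
\int_0^\infty\frac{dv}{vR(v)^\theta}\le\sum_J\int_0^\infty\min\{v/F_J,F_J/v\}^\theta\,\frac{dv}v=\frac{2^{n+1}}\theta.\qedhere
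\]
\end{proof}

\subsection{Proof of Theorem \ref{thm_iso}}
Let $x\in Z$, and work in a chart given by (A3). If $W$ vanishes near $x$, take a small coordinate cube around $x$. Otherwise apply Theorem \ref{hironaka}, and cover the compact set $\pi^{-1}(x)$ by finitely many small coordinate cubes centered on it. As $\pi$ is proper and onto, their images cover a neighborhood of $x$. We split these cubes into orthants and rescale.

By compactness of $Z$, we obtain Lipschitz maps $\pi_1,\dots,\pi_{N_*}:[0,1]^n\to U$ whose images cover a neighborhood of $Z$. They are injective on $(0,1)^n$, and
\begin{equation}\label{charts}
W\circ\pi_i=c_iz^{\mu_i},\qquad m(\pi_i(B))\asymp\nu_i(B):=\int_Bz^{\beta_i}dz\quad\text{for Borel }B\subset(0,1)^n,
\end{equation}
where $c_i\ge0$ and $\mu_i\ne0$. Choose $\vep_*$ so that $\{W<\vep_*\}$ lies in this neighborhood.

For $\vep\le\vep_*$, each set $D_i:=\{z\in(0,1)^n:c_iz^{\mu_i}<\vep\}$ is a model domain; if $c_i=0$, it is the model domain with parameter $1$. The connected sets $\Pi_i:=\pi_i(D_i)$ cover $\{W<\vep\}$ up to a null set. So each component contains some $\Pi_i$, and therefore also the point $\pi_i(0)\in Z$. This proves (i).

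Fix a component $\Omega$, and consider only the indices $i$ with $\Pi_i\subset\Omega$. Let $\Sigma$ be the set of numbers $m(\bigcup_{i\in S}\Pi_i)$, where $S$ ranges over all sets of such indices. It has at most $2^{N_*}$ elements. Given $A\subset\Omega$, put
\[
A_i:=D_i\cap\pi_i^{-1}(A),\qquad v_i:=\min\{\nu_i(A_i),\nu_i(D_i\setminus A_i)\}.
\]
For $S:=\{i:\nu_i(A_i)>v_i\}$, we have
\[
\operatorname{dist}(m(A),\Sigma)\le\sum_{i\in S}m(\Pi_i\setminus A)+\sum_{i\notin S}m(\Pi_i\cap A)\le C\max_iv_i.
\]
The map $\pi_i$ sends $A_i^\eta\setminus A_i$ into $A^{C\eta}\setminus A$. By \eqref{charts} and Lemma \ref{lem_model}, $m_\Omega^+(A)\ge c\,\psi_{D_i}(v_i)$ for every $i$. Hence $m_\Omega^+(A)\ge\psi(m(A))$, where
\[
\psi(v):=c\min_i\psi_{D_i}\big(c\operatorname{dist}(v,\Sigma)\big).
\]
This function vanishes only on $\Sigma$, and $\int dv/\psi\le C2^{N_*}\sum_i\int_0^\infty dv/\psi_{D_i}$. The last quantity is bounded independently of $\vep$. \qed

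\section{Action Estimates for Curves in Sublevel Sets}\label{sec_curves}

Throughout this section $H$ is conservative near its Aubry set, $\vep\le\vep_*\le1$, and $\Omega$ is a component of $\{W<\vep\}$. With $\psi$ as in Theorem \ref{thm_iso}, put $\Psi(v):=\int_0^v1/\psi$.

\subsection{Growth of reachable sets}

\begin{lemma}\label{lem_growth}
Let $A\subset\Omega$ be a nonempty Borel set and $\eta>0$. Then either $A^\eta=\Omega$ or
\[
\Psi(m(A^\eta))\ge\Psi(m(A))+\eta.
\]
\end{lemma}

\begin{proof}
Suppose $A^\eta\ne\Omega$. By connectedness, $d_\Omega(\cdot,A)$ takes every value in $[0,\eta]$. So $g(r):=m(A^r)$ is strictly increasing on $(0,\eta]$, and $\psi(g(r))>0$ for all but finitely many $r$. Since $(A^r)^{r'}\subset A^{r+r'}$, we have $g'(r)\ge m_\Omega^+(A^r)\ge\psi(g(r))$ for almost every $r$. The increasing function $\Psi\circ g$ thus has derivative at least $1$ almost everywhere, which proves the claim.
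\end{proof}

\begin{proposition}\label{prop_reach}
Let $x\in\Omega$, $s\ge1$ and $0<\sigma\le\tau$. There is an open set $A\subset\Omega$, with $A=\Omega$ or $\Psi(m(A))\ge\sigma$, such that $x$ can be joined to every point of $A$ by a curve $\gamma:[0,s]\to\Omega$ with
\begin{equation}\label{cost}
\int_0^s(L-df+c_H)(\gamma,\dot\gamma)\le C\Big(\frac{\sigma^2}s+\vep s\Big).
\end{equation}
The constant $C$ does not depend on $\vep,x,s,\sigma$. For $\sigma=\tau$ we have $A=\Omega$.
\end{proposition}

\begin{proof}
Put $N:=\lfloor s\rfloor$, $\theta:=s/N\in[1,2]$ and $\eta:=\sigma/N$. Define $A_0:=\{x\}$ and $A_{j+1}:=\phi_\theta(A_j^\eta)$, and let $A:=A_N$. The map $\phi_\theta$ preserves $\Omega$ and $m$. By Lemma \ref{lem_growth}, either $A=\Omega$ or $\Psi(m(A))\ge N\eta=\sigma$. The second alternative is impossible for $\sigma=\tau$.

Every point of $A_{j+1}$ has the form $\phi_\theta(\xi(\theta))$, where $\xi:[0,\theta]\to\Omega$ starts in $A_j$ and has speed at most $\eta$. The curve $\gamma(r):=\phi_r(\xi(r))$ stays in $\Omega$ and joins $\xi(0)$ to that point. For small $r'>0$,
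\[
d\big(\gamma(r+r'),\phi_{r'}(\gamma(r))\big)\le C\,d\big(\xi(r+r'),\xi(r)\big)\le C\eta r'.
\]
So $|\dot\gamma-Y(\gamma)|\le C\eta$ almost everywhere. Concatenating $N$ such curves and using (A1) gives \eqref{cost}.
\end{proof}

\subsection{The normalized Lagrangian}
For $F\in C^1(M)$, put $\hL:=L-dF+c_H$, and let
\[
k_t(x,y):=h_t(x,y)+c_Ht+F(x)-F(y)
\]
be its minimal action. Then $E(t)=\|k_t-\lim_{s\to\infty}k_s\|_{C(M\times M)}$.

\begin{lemma}\label{lem_norm}
One can choose $F$ so that $\hL\ge cW$ on $TM$ and
\[
k_s(x,y)\le C\big(s^{-1}+\vep s\big)
\]
whenever $s\ge1$, $\vep\le\vep_*$, and $x,y$ lie in the same component of $\{W<\vep\}$.
\end{lemma}

\begin{proof}
We glue as in \cite[Section 3]{CZ}. Take a smooth cutoff $\rho$, supported in a small neighborhood of $Z$ and equal to $1$ on an open set $O\supset Z$. Set $F:=u_0+\delta\rho(f-u_0)$. If $\delta\in(0,1)$ is small, then $H(x,d_xF)<c_H$ on the compact set $M\setminus O$, so $\hL\ge c$ there. Over $O$, we have $\hL\ge\delta(L-df+c_H)\ge cW$, by (A1) and superlinearity.

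Let $g:=F-f$ on $U$. The $\hL$-action of a curve in $U$ from $x$ to $y$ equals its $(L-df+c_H)$-action minus $g(y)-g(x)$, and it is nonnegative. Proposition \ref{prop_reach} with $\sigma=\tau$ and $s=\vep^{-1/2}$ therefore gives $g(y)-g(x)\le C\sqrt\vep$ for all $x,y\in\Omega$. Exchanging $x$ and $y$, we get $|g(y)-g(x)|\le C\sqrt\vep\le C(s^{-1}+\vep s)$ for every $s\ge1$. The lemma now follows from \eqref{cost}.
\end{proof}

\section{Convergence Rate Estimates}\label{sec_rates}

\subsection{Proof of Theorem \ref{thm_main}}
In view of Theorem \ref{thm_iso}(i) and Lemma \ref{lem_norm}, the theorem is the case $a=0$ of the following proposition.

\begin{proposition}\label{prop_rate}
Let $W\ge0$ be continuous on $M$ with zero set $Z\neq\emptyset$, and suppose $\hL\ge cW$. Let $0\le a<1/2$. Assume that, for $0<\vep\le\vep_*\le1$, the set $\{W<\vep\}$ has at most $N_*$ components, each meeting $Z$, and that
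\begin{equation}\label{conn}
k_s(x,y)\le C\big(\vep^{2a}s^{-1}+\vep s\big)
\end{equation}
for $s\ge1$ and $x,y$ in the same component. Then $E(t)\le Ct^{-(1+2a)/(1-2a)}$ for large $t$.
\end{proposition}

\begin{proof}
Let $\Phi:=\inf_{s>0}k_s$ be the Ma\~n\'e potential of $\hL$. It is continuous and satisfies the triangle inequality. Taking $s=\vep^{a-1/2}$ in \eqref{conn} gives
\begin{equation}\label{phi}
\Phi(x,y)\le C\vep^{a+1/2}\qquad\text{for $x,y$ in the same component of }\{W<\vep\}.
\end{equation}
Put $B(x,y):=\min_{z\in Z}\{\Phi(x,z)+\Phi(z,y)\}$. We will show that $|k_t-B|\le Ct^{-(1+2a)/(1-2a)}$. This identifies the limit of $k_t$ and proves the proposition.

\smallskip
\textbf{Step 1: time spent away from $Z$.} The \emph{excess} of a curve $\gamma$ from $x$ to $y$ is its $\hL$-action minus $\Phi(x,y)$. By the triangle inequality, no subarc has a larger excess than $\gamma$. We claim that a curve of excess $e$ satisfies
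\begin{equation}\label{time}
\big|\{s:W(\gamma(s))\ge\vep\}\big|\le C\big(\vep^{a-1/2}+e/\vep\big),\qquad0<\vep\le\vep_*.
\end{equation}

Let $\vep_j:=2^j\vep$ for $j\ge0$, and suppose $\vep_{j+1}\le\vep_*$. By \eqref{phi}, the action of $\gamma$ between any two visits to one component of $\{W<\vep_{j+1}\}$ is at most $C\vep_j^{a+1/2}+e$. There are at most $N_*$ components, and $\hL\ge cW$. So the time spent in $\{\vep_j\le W<\vep_{j+1}\}$ is at most $C(\vep_j^{a-1/2}+e/\vep_j)$. The time spent in $\{W\ge\vep_*/2\}$ is at most $C(1+e)$. Summing the geometric series proves \eqref{time}.

\smallskip
\textbf{Step 2: the upper estimate.} For large $t$, define $\vep$ by $\vep^{a-1/2}=\kappa t$, where $\kappa>0$ is a small constant. Let $z\in Z$ realize $B(x,y)$. Join $x$ to $z$, and $z$ to $y$, by curves of excess at most $\vep^{a+1/2}$, and let $\gamma$ be their concatenation. By \eqref{time}, $\gamma$ spends time at most $C\kappa t$ in $\{W\ge\vep\}$. We fix $\kappa$ so that this is at most $t/2$.

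The components of $\{W<2\vep\}$ divide $\{W\le\vep\}$ into at most $N_*$ disjoint compact sets. Mark the interval from the first visit of $\gamma$ to any of these sets to its last visit to that same set. Repeat this with the rest of $\gamma$ and the remaining sets. We obtain $q$ marked intervals, possibly degenerate, with $1\le q\le N_*$. Outside them $W>\vep$, so the unmarked time $t_0$ is at most $t/2$.

Replace each marked arc by a minimizer with the same endpoints and duration $(t-t_0)/q$. This duration lies in $[t/(2N_*),t]$, and the new curve has duration $t$. By \eqref{conn} and $\hL\ge0$,
\[
k_t(x,y)\le B(x,y)+2\vep^{a+1/2}+C\big(\vep^{2a}/t+\vep t\big)\le B(x,y)+Ct^{-(1+2a)/(1-2a)}.
\]

\textbf{Step 3: the lower estimate.} Let $\gamma$ realize $k_t(x,y)$. Let $w$ be the minimum of $W$ along $\gamma$, attained at a point $z'$. If $w=0$, then $k_t(x,y)\ge B(x,y)$. Assume $w>0$. Since $ctw\le k_t(x,y)\le C$, we have $2w\le\vep_*$ for large $t$.

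The two arcs of $\gamma$ separated by $z'$ have total excess $e:=k_t(x,y)-\Phi(x,z')-\Phi(z',y)$. Applying \eqref{time} to both with $\vep=w$ gives $t\le C(w^{a-1/2}+e/w)$. That is,
\[
e\ge ctw-w^{a+1/2}.
\]
The component of $\{W<2w\}$ containing $z'$ meets $Z$. By \eqref{phi},
\[
B(x,y)\le\Phi(x,z')+\Phi(z',y)+Cw^{a+1/2}.
\]
Combining the two inequalities and maximizing over $w>0$, we obtain
\[
B(x,y)-k_t(x,y)\le Cw^{a+1/2}-ctw\le Ct^{-(1+2a)/(1-2a)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm_cases}}
(i) Take $U=M$, $f=0$, $Y=\partial_pH(\cdot,0)$ and $W=\max V-V$. By \eqref{fenchel}, $L+\max V\asymp|v-Y|^2+W$. This function is nonnegative and vanishes along the orbits of $Y$ in $Z$. Since $h_t+c_Ht$ is bounded, $c_H=\max V$. The critical subsolution $0$ is strict off $Z$, so $\cA\subset Z$.

\smallskip
(ii) Take $U=M$, $Y=\partial_pH(x,d_xf)$ and $W=0$, and use \eqref{fenchel}.

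\smallskip
(iii) Put $X:=\partial_pH(x,d_xf)$ and $W:=d(\cdot,\cA)^2$. The function $c_H-H(x,d_xf)$ is $C^2$, vanishes on $\cA$, and is at least $\kappa W$. It is therefore comparable to $W$, and \eqref{fenchel} gives (A1) with $X$ in place of $Y$.

Identify a tubular neighborhood $U$ of $\cA$ with a disc bundle in the normal bundle. Let $Y$ be the horizontal lift of $X|_\cA$ for a $C^1$ metric connection. Then $|X-Y|^2\le CW$, so (A1) holds for $Y$ as well. The flow of $Y$ maps fibers to fibers isometrically. It thus preserves $W$, and also the product of the invariant volume on $\cA$ with Lebesgue measure on the fibers. In a local orthonormal frame, $W$ is a sum of squares of coordinates, which gives (A3).

\smallskip
(iv) It suffices to work near one orbit. Choose analytic coordinates $(s,y)\in\T\times(-1,1)$ in which the orbit is $\{y=0\}$, traversed with $s$ increasing. For $(y,q)$ near $0$, define
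\[
\ell(s,y,q):=\min_{r>0}\,r\big[L\big(s,y,(1,q)/r\big)+c_H\big].
\]
The expression being minimized has positive second derivative in $r$, and its critical point is where the velocity has energy $c_H$. So $\ell$ is analytic, and the strict convexity of $L$ gives $\ell_{qq}>0$. The integral $\int_\T\ell(s,y,y')\,ds$ is the $(L+c_H)$-action of the closed graph $y=y(s)$, run at energy $c_H$. It is nonnegative and vanishes at $y=0$.

Let $\mathcal E(y):=\ell_y-\frac d{ds}\ell_q$. The linearization of $\mathcal E$ at $0$ is a nonnegative Sturm--Liouville operator on $\T$. Its lowest eigenvalue is simple, with an eigenfunction $\varphi>0$ normalized by $\int\varphi^2=1$, and the operator is invertible on $\varphi^\perp$. By the analytic implicit function theorem, the system
\[
\mathcal E(y_a)=b(a)\,\varphi,\qquad\int_\T y_a\varphi=a
\]
has a solution $(y_a,b(a))\in C^2(\T)\times\R$, analytic in $a$, with $y_a=a\varphi+O(a^2)$. In particular, $(s,a)$ are smooth coordinates near the orbit.

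Let $W(a)\ge0$ be the action of the closed curve $y_a$. It is analytic and $W'=b$. It is not identically zero, since otherwise $\cA$ would contain an annulus. So $W(a)\sim ca^{2k}$ as $a\to0$, for some $k\ge1$. Let $Y$ be the vector field of energy $c_H$ tangent to the curves $y_a$. It preserves $a$ and the volume $ds\,da/ds(Y)$. Thus (A2) and (A3) hold.

To check (A1), let $\vartheta:=\partial_vL(x,Y)$, so that $H(x,\vartheta)=c_H$. In the coordinates $(s,a)$,
\[
\vartheta=\vartheta_1ds+\vartheta_2\,da,\qquad\vartheta_1=\ell,\quad\vartheta_2=\ell_q\,\partial_ay_a,\qquad\partial_a\vartheta_1-\partial_s\vartheta_2=\mathcal E(y_a)\,\partial_ay_a.
\]
Put $f(s,a):=\int_0^s\vartheta_1(r,0)\,dr+\int_0^a\vartheta_2(s,r)\,dr$, which is periodic in $s$ because $W(0)=0$. Then
\[
\vartheta-df=w\,ds,\qquad w(s,a)=\int_0^aW'(r)\,\varphi(s)\,\partial_ry_r(s)\,dr\asymp W(a).
\]
Consequently
\[
L-df+c_H=\big(L+c_H-\vartheta\big)+w\,ds(Y)+w\,ds(v-Y).
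\]
Here $ds(Y)\ge c$. By \eqref{fenchel} and the lower bound following it, the last term is absorbed by the first two on a small neighborhood of the orbit. This proves (A1). \qed

\section{Optimality and Exact Rates}\label{sec_opt}

\subsection{Proof of Theorem \ref{thm_ae}}
The function $\alpha$ is convex \cite{Ma}. By Alexandrov's theorem, it has a second-order expansion at almost every $P$. Fix such a $P$ with $\alpha(P)>\min\alpha$. Then $D\alpha(P)\ne0$, so there is an integral class $Q$ with $\omega:=D\alpha(P)\cdot Q\ne0$. For some $K>0$,
\[
\alpha(P+rQ)\le\alpha(P)+r\omega+Kr^2,\qquad|r|\le1.
\]

Let $\gamma$ be a closed curve of duration $T$, and let $j:=\int_\gamma\eta_Q\in\Z$. Its critical action for the class $P+rQ$ is nonnegative. Hence
\[
\int_\gamma(L-\eta_P)+\alpha(P)T\ge r(j-\omega T)-Kr^2T.
\]
Suppose that $T$ is large and $\omega T\in\frac12+\Z$. Then $|j-\omega T|\ge\frac12$, and one of the choices $r=\pm1/(4KT)$ makes the right side at least $1/(16KT)$.

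Let $h^P_t$ be the minimal action of $L-\eta_P$, and take $x_0$ in its projected Aubry set. For $u:=h_1^P(x_0,\cdot)+\alpha(P)$, we have $u_\infty(x_0)=0$. At the times $T$ above,
\[
T^-_{P,T-1}u(x_0)+\alpha(P)(T-1)=h^P_T(x_0,x_0)+\alpha(P)T\ge\frac1{16KT}.
\]
These times are spaced by $1/|\omega|$, and the error is nonincreasing. So the bound extends to all large $t$. \qed

\subsection{Proof of Theorem \ref{thm_mech}}
We are in case (i) of Theorem \ref{thm_cases} with $Y=0$. Constant curves in $Z$ have zero $(L+c_H)$-action, so $Z=\cA$. Take $F=0$. By \eqref{jensen},
\begin{equation}\label{kinetic}
k_t(x,y)\ge c\,d(x,y)^2/t,\qquad t\ge1.
\end{equation}
For $z\in Z$ we also have $h(z,\cdot)\le\Phi(z,\cdot)$, because waiting at $z$ costs nothing.

\smallskip
(i) Among $N_*+1$ distinct points of $Z$, some two points $z,z'$ lie in the same component of $\{W<\vep\}$ for arbitrarily small $\vep$. By Proposition \ref{prop_reach}, $\Phi(z,z')=0$. Then \eqref{kinetic} gives $E(t)\ge c/t$. The upper bound is Theorem \ref{thm_main}.

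\smallskip
(ii) Put $a:=1/\lambda<1/2$. Construct the maps $\pi_i$ of \eqref{charts} from analytic charts, so that they are analytic near $[0,1]^n$. For small $\vep$, each component $\Omega$ of $\{W<\vep\}$ contains exactly one point $z\in Z$, and lies within distance $\varrho(\vep)$ of it.

A point $x=\pi_i(\zeta)\in\Omega$ is joined to $z$ inside $\Omega$ by the path $r\mapsto\pi_i(r\zeta)$, $0\le r\le1$. These paths form a compact analytic family. By uniform finiteness of the number of components in subanalytic families \cite{BM}, each coordinate of such a path has a bounded number of intervals of monotonicity. The length of the path is therefore at most $C\varrho(\vep)\le C\vep^a$. Running through two such paths at constant speed gives \eqref{conn}. Proposition \ref{prop_rate} now yields the upper bound, since $(1+2a)/(1-2a)=(\lambda+2)/(\lambda-2)$.

For the lower bound, use \eqref{loj} to choose $x$ with $W(x)\le\vep$ and $d(x,Z)\ge c\vep^a$. Let $z\in Z$ lie in the same component of $\{W<2\vep\}$ as $x$. By \eqref{kinetic} and \eqref{phi},
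\[
E(t)\ge k_t(z,x)-\Phi(z,x)\ge\vep^{2a}\big(c/t-C\vep^{1/2-a}\big).
\]
Choosing $\vep^{1/2-a}=c/(2Ct)$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm_mix}}
Take $F=f$ and $Y=\partial_pH(x,d_xf)$, and normalize $m(M)=1$. Here $W=0$ and $\Omega=M$ for every $\vep$, so the term $\vep s$ in \eqref{cost} can be dropped. Thus $0\le k_t\le C/t$ for $t\ge1$, and $E(t)=\max k_t$.

Suppose that $\varphi$ is a nonconstant Lipschitz eigenfunction with frequency $\omega$. Along any curve,
\[
\Big|\frac d{dr}\big(e^{-i\omega r}\varphi(\gamma(r))\big)\Big|\le C|\dot\gamma-Y(\gamma)|.
\]
For each $t$ there are $x,y$ with $|e^{-i\omega t}\varphi(y)-\varphi(x)|\ge c$. By \eqref{jensen}, $k_t(x,y)\ge c/t$. This proves the second assertion.

From now on, assume that all eigenfunctions in $W^{1,2}$ are constant. Norms are taken with respect to $m$.

\smallskip
\textbf{Step 1: an energy bound.} For $x\in M$ and $s\in[t,2t]$, put $g_s:=t\,k_s(x,\cdot)$ and $\bar g_s:=\int g_s\,dm$. These functions are uniformly bounded. Following the flow costs nothing, so $g_{s+r}\le g_s\circ\phi_{-r}$. Hence
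\begin{equation}\label{transport}
\|g_{s+r}-g_s\circ\phi_{-r}\|_1=\bar g_s-\bar g_{s+r}.
\end{equation}
Wherever $(y,s)\mapsto k_s(x,y)$ is differentiable, $\partial_sk+d_yk(v)\le\hL(y,v)$ for all $v$. Taking $v=Y+\delta\nabla k$, with a small fixed $\delta>0$, gives
\[
\partial_sg+dg(Y)+\frac ct|\nabla g|^2\le0\qquad\text{almost everywhere}.
\]
We integrate along the flow and then against the invariant measure $m$, to get
\begin{equation}\label{energy}
\frac1t\int_t^{2t}\|\nabla g_s\|_2^2\,ds\le C.
\end{equation}

\textbf{Step 2: approach to a constant.} We claim that $\min_{s\in[t,2t]}\|g_s-\bar g_s\|_2\to0$ as $t\to\infty$, uniformly in $x$. Otherwise this minimum is at least some $\eta>0$ along a sequence $(x_j,t_j)$ with $t_j\to\infty$. Put $T_j:=\sqrt{t_j}$. By \eqref{energy} and Chebyshev's inequality, there is $s_j\in[t_j,3t_j/2]$ with
\[
\|\nabla g_{s_j}\|_2\le C,\qquad\frac1{T_j}\int_0^{T_j}\|\nabla g_{s_j+r}\|_2^2\,dr\le C,\qquad\bar g_{s_j}-\bar g_{s_j+T_j}\le\frac{CT_j}{t_j}.
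\]
Let $G_j(r):=g_{s_j+r}-\bar g_{s_j}$. By Rellich's theorem, we may assume that $G_j(0)\to G$ in $L^2$. Then $G$ has mean zero and $\|G\|_2\ge\eta$. By \eqref{transport} and uniform boundedness,
\begin{equation}\label{shadow}
\sup_{0\le r\le T_j}\|G_j(r)-G\circ\phi_{-r}\|_2\to0.
\end{equation}

For each $\omega$, the averages $T_j^{-1}\int_0^{T_j}e^{i\omega r}G_j(r)\,dr$ are bounded in $W^{1,2}$. By \eqref{shadow} and the mean ergodic theorem, they converge in $L^2$ to the projection of $G$ on the eigenspace of frequency $\omega$. This projection lies in $W^{1,2}$, so it is constant, and therefore zero. Thus the spectral measure of $G$ has no atoms. By Wiener's theorem,
\begin{equation}\label{wiener}
\frac1T\int_0^T|\langle G\circ\phi_{-r},\xi\rangle|^2\,dr\to0\qquad\text{for every }\xi\in L^2.
\end{equation}

On the other hand, for at least half of the times $r\in[0,T_j]$, the function $G_j(r)$ lies in a fixed ball of $W^{1,2}$. This ball has a finite $\eta/4$-net $\xi_1,\dots,\xi_q$ in $L^2$. For large $j$ and such $r$, \eqref{shadow} gives $\max_l|\langle G\circ\phi_{-r},\xi_l\rangle|\ge\eta^2/2$. This contradicts \eqref{wiener}.

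\smallskip
\textbf{Step 3: the constant is small.} Fix $\sigma\in(0,\tau]$. By Proposition \ref{prop_reach}, $g_s\le C\sigma^2$ on a set whose measure has a positive lower bound independent of $x,s,t$. At the time $s$ given by Step 2, it follows that $\bar g_{2t}\le\bar g_s\le C\sigma^2+o(1)$. Since $\sigma$ is arbitrary,
\[
\sup_x\int k_{2t}(x,z)\,dm(z)=o(1/t).
\]
The same argument for $L(x,-v)$ bounds $\sup_y\int k_{2t}(z,y)\,dm(z)$. Integrating the inequality $k_{4t}(x,y)\le k_{2t}(x,z)+k_{2t}(z,y)$ in $z$ gives $E(4t)=o(1/t)$. \qed

\begin{remark}\label{rem_slow}
Neither (A2) nor (A3) can be removed from Theorem \ref{thm_main}; compare the slow examples of Ni \cite{Ni} for the discounted equation. Let $Y_0$ be a smooth odd function on $\T$, nonnegative on $[0,\frac12]$, whose zeros in that interval are $0$ and $x_j=1/j$, $j\ge2$. Add very small odd bumps at $\pm x_j$, $j\ge3$, to obtain a smooth $Y$ that vanishes only at $0$ and $\frac12$.

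The Lagrangian $L=\frac12(v-Y)^2$ satisfies (A1) and (A3) with $W=0$. It differs from $\frac12v^2+\frac12Y^2$ by an exact form, so it also satisfies (A1) and (A2), with zero drift and $W=\frac12Y^2$. Here $c_H=0$ and $\cA=\{0,\frac12\}$. For $j\ge3$,
\[
h(x_j,x_j)\ge b_j:=\min\Big\{\int_0^{x_j}Y_0,\ \int_{x_j}^{1/2}Y_0\Big\}>0,\qquad h_t(x_j,x_j)\le\tfrac t2\,Y(x_j)^2.
\]
Given any function $r(t)\to0$, choose $t_j\to\infty$ with $r(t_j)\le b_j/2$. Then take the bumps so small that $t_jY(x_j)^2\le b_j$. This gives $E(t_j)\ge r(t_j)$ for all $j\ge3$.
\end{remark}

\end{document}
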